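\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\hm}{\mathfrak{hm}}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gd}{\delta}
\newcommand{\gw}{\omega}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cov}{\mathtt{cov}}
\newcommand{\non}{\mathtt{non}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\rest}{\mathbin{\upharpoonright}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Sharper duality theorems for the homogeneity numbers\footnote{2020 AMS subject classification 03E17, 03E04, 03E50}}
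\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Shelah and Zapletal showed that if $I$ is an analytic $\sigma$-ideal and provably
$\cov(I)\geq\min_n\hm_n$, then provably $\non(I)\leq\aleph_{\gw_2+1}$. We lower the bound to
$\aleph_{\gw+1}$. This holds for all projective ideals, without large cardinals, and under a weaker
hypothesis for which $\aleph_{\gw+1}$ is optimal. We also prove a duality theorem for the invariant
$\hm_\gw$, which was out of reach of their method. It shows that under Martin's Axiom the single bound
$\aleph_4$ serves for all the invariants $\hm_n$, $n\leq\gw$.
\end{abstract}

\section{Introduction}

For distinct $x,y\in 2^\gw$ write $\Delta(x,y)$ for the first place where they differ. Given $n>0$,
color the pair $\{x,y\}$ by the residue $c_n(x,y)$ of $\Delta(x,y)$ modulo $n$. The sets which omit one
of the $n$ colors generate a $\sigma$-ideal $J_n$, whose covering number is denoted by $\hm_n$. Thus
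$\hm_1=\fc$, and $\hm_2$ is the homogeneity number studied in \cite{gkks, ggk}.

The duality heuristic for cardinal invariants predicts that an ideal with provably large covering
number has provably small uniformity. Zapletal \cite{z:chipped} turned this into a theorem for the
ideals with $\cov(I)=\fc$. Shelah and Zapletal \cite{sz} then showed, for analytic ideals $I$, that a ZFC
proof of $\cov(I)\geq\hm_n$ yields a ZFC proof of $\non(I)\leq\aleph_{n+1}$, and that a ZFC proof of
$\cov(I)\geq\min_n\hm_n$ yields a ZFC proof of $\non(I)\leq\aleph_{\gw_2+1}$. For projective ideals they
added infinitely many Woodin cardinals to the theory. I know of no later improvement of these bounds.
The last bound is far above the supremum of the others, and our first result removes this gap.

\begin{theorem}
\label{t1}
Let $I$ be a projective $\sigma$-ideal. If the inequality $\cov(I)\geq\min_n\hm_n$ is a theorem of ZFC,
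then so is the inequality $\non(I)\leq\aleph_{\gw+1}$.
\end{theorem}

By a projective $\sigma$-ideal we mean the $\sigma$-ideal generated by the vertical sections of a set
$U\subset 2^\gw\times 2^\gw$, where $U$ is given by a fixed formula of second order arithmetic without
parameters.

The hypothesis can be weakened, and then the bound becomes exact. As in \cite{sz}, let $K_n$ be the
$\sigma$-ideal on $(2^\gw)^n$ generated by the graphs of Borel functions from
$(2^\gw)^{n\setminus\{k\}}$ to $2^\gw$, for $k\in n$. Put $\fk_n=\cov(K_n)$; the analogous invariants for
continuous functions are the subject of \cite{ag}. If $2^\gw$ is identified with $(2^\gw)^n$ by
interleaving the digits, then the closure of a set omitting the color $k$ is the graph of a continuous
function on a compact subset of $(2^\gw)^{n\setminus\{k\}}$. Hence $\fk_n\leq\hm_n$.

\begin{theorem}
\label{t2}
Let $I$ be a projective $\sigma$-ideal. If the inequality $\cov(I)\geq\min_n\fk_n$ is a theorem of ZFC,
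then so is the inequality $\non(I)\leq\aleph_{\gw+1}$.

This bound is optimal. There is an ideal $I$, generated by the sections of a Borel set, which satisfies
the hypothesis and has $\non(I)=\aleph_{\gw+1}$ whenever $\fp>\aleph_\gw$.
\end{theorem}

There is also a homogeneity number for infinitely many colors. Fix a recursive partition
$\{a_i:i\in\gw\}$ of $\gw$ into infinite sets, and let $c_\gw(x,y)=i$ when $\Delta(x,y)\in a_i$. The
ideal $J_\gw$ and its covering number $\hm_\gw$ are defined as before. The value of $\hm_\gw$ does not
depend on the partition \cite[Section 2]{sz}, and a partition refining the residue classes modulo $n$
shows that $\hm_\gw\leq\hm_n$. The method of \cite{sz} gives nothing for $\hm_\gw$. It passes from
colorings to graphs of functions, and the infinite dimensional analogue of the ideals $K_n$ has
uniformity at least $\fp$ \cite[Section 3]{sz}. It turns out that a large value of $\fp$ has the
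opposite effect on $J_\gw$.

\begin{theorem}
\label{t3}
Let $I$ be a projective $\sigma$-ideal. If the inequality $\cov(I)\geq\hm_\gw$ is a theorem of ZFC, then
so is the inequality $\min\{\fp,\non(I)\}\leq\aleph_4$. In particular, Martin's Axiom then implies
$\non(I)\leq\aleph_4$.
\end{theorem}

\noindent So under Martin's Axiom the bounds $\aleph_{n+1}$ for $n\geq 4$, as well as the bound
$\aleph_{\gw_2+1}$, all drop to $\aleph_4$.

I have not been able to decide whether $\fp$ can be deleted from Theorem~\ref{t3}. Accordingly, the
optimality of $\aleph_{\gw+1}$ is proved here only under the hypothesis of Theorem~\ref{t2}, and the
optimality in ZFC of the bounds $\aleph_{n+1}$ for $\hm_n$, $n\geq 2$, remains open. By
Theorem~\ref{t3}, a model showing that Theorem~\ref{t1} is sharp would have to satisfy
$\fp\leq\aleph_4$.

The proofs use neither determinacy nor iterated proper forcing. Section~\ref{s:inner} shows that a large
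value of $\non(I)$ yields many inner models in which $\cov(I)$ is small. Sections~\ref{s:k}
and~\ref{s:j} produce the reals which must be put into such a model to make the invariants $\fk_n$,
respectively $\hm_\gw$, large there. The parts are assembled in Section~\ref{s:dual}.

For unexplained notation see \cite{jech}. Reals are elements of $2^\gw$, and a real $x$ codes the
sequence of reals $\langle (x)_j:j\in\gw\rangle$ in a fixed recursive way. The graph of a function
$f:(2^\gw)^{n\setminus\{k\}}\to 2^\gw$ consists of those $y\in(2^\gw)^n$ for which
$y(k)=f(y\rest(n\setminus\{k\}))$. A \emph{submodel} is an elementary submodel of $H(\theta)$, where
$\theta$ is a fixed sufficiently large regular cardinal. The length of a sequence $t$ is $\lh(t)$. We
write $\fp$ for the pseudointersection number. By Bell's theorem \cite{bell}, any family of fewer than
$\fp$ dense subsets of a $\sigma$-centered poset is met by a filter.

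\section{The inner models associated with an ideal}
\label{s:inner}

Fix a projective $\sigma$-ideal $I$ and a set $U$ whose sections $U_z$ generate it. After replacing $U$
by $\{\langle z,x\rangle:\exists j\ x\in U_{(z)_j}\}$, we may assume that every set in $I$ is contained in a
single section.

Write the definition of $U$ using only existential real quantifiers, together with number quantifiers
and connectives. Fix a function $F:2^\gw\to 2^\gw$ with the following property: whenever
$\exists y\,\psi$ is a subformula of this definition which is true of parameters taken from among the
reals $(x)_j$, then one of the reals $(F(x))_j$ is a witness. By the Tarski--Vaught argument, every inner
model closed under $F$ evaluates membership in $U$ correctly.

Let $0<k<\gw$, and let $\vec x=\langle x_\xi:\xi\in\gw_k\rangle$ and
$\vec z=\langle z_\xi:\xi\in\gw_1\rangle$ be sequences of reals. We write $L[\vec x,\vec z,F]$ for the
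class of sets constructible from the three predicates
\[
\{\langle\xi,j\rangle:x_\xi(j)=1\},\qquad\{\langle\xi,j\rangle:z_\xi(j)=1\},\qquad
\{\langle x,j\rangle:F(x)(j)=1\}.
\]
This is an inner model of ZFC which contains $\vec x$ and $\vec z$ and is closed under $F$. Its reals
will be located with the help of the following well known result.

\begin{fact}
\label{stationary}
{\rm\cite{bt}} For $0<k<\gw$ there is a stationary set $S_k\subset[\gw_k]^{\aleph_0}$ of size $\aleph_k$.
\end{fact}

\noindent For $k=1$ take the infinite countable ordinals. For larger $k$, choose inductively a
stationary subset of $[\ga]^{\aleph_0}$ of size $|\ga|$ for each uncountable $\ga\in\gw_k$, and take the
union. The sets $S_k$ are fixed from now on.

\begin{lemma}
\label{condensation}
For every real $r\in L[\vec x,\vec z,F]$ there is a set $a\in S_k$ such that $r$ belongs to every
submodel $N$ with $\gw_1\subset N$ and $F,\ \vec x\rest a,\ \vec z\rest a\in N$.
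\end{lemma}

\begin{proof}
Choose a regular cardinal $\lambda>\gw_k$ with $r\in L_\lambda[\vec x,\vec z,F]$, and expand this structure by
the three predicates. Since $S_k$ is stationary, there is a countable elementary substructure $Y$ such
that $r\in Y$ and $a=Y\cap\gw_k\in S_k$. The transitive collapse of $Y$ fixes all reals of $Y$ and maps
$a$ onto its ordertype. By the condensation lemma for relative constructibility, its range is
$L_{\ga}[\vec x',\vec z',F]$, where $\ga$ is a countable ordinal and $\vec x',\vec z'$ are obtained from
$\vec x\rest a,\vec z\rest a$ by collapsing their domains. This countable set contains $r$. If $N$ is as
in the statement, then the set is definable from parameters in $N$, so it is an element and a subset of
$N$.
\end{proof}

It is important in the next lemma that a single sequence $\vec z$ works for the whole family $\cX$. This
will allow us to choose $\vec x$ after seeing $\vec z$.

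\begin{lemma}
\label{smallcov}
Assume that $\aleph_k\leq\mu<\non(I)$, and let $\cX$ be a family of at most $\mu$ many
$\gw_k$-sequences of reals. There is an $\gw_1$-sequence $\vec z$ of reals such that for every
$\vec x\in\cX$,
\[
L[\vec x,\vec z,F]\models\cov(I)\leq\gw_1^V.
\]
\end{lemma}

\begin{proof}
By recursion on $\xi\in\gw_1$ choose a submodel $M_\xi$ of size $\mu$ and a real $z_\xi$ so that
\[
\gw_1\cup S_k\cup\cX\cup\{F,\vec z\rest\xi\}\subset M_\xi
\qquad\text{and}\qquad M_\xi\cap 2^\gw\subset U_{z_\xi}.
\]
The real $z_\xi$ exists because $\mu<\non(I)$. Now let $\vec x\in\cX$, let $r$ be a real of
$L[\vec x,\vec z,F]$, and take $a\in S_k$ from Lemma~\ref{condensation}. If $\xi\in\gw_1$ is such that
$a\cap\gw_1\subset\xi$, then $\vec x\rest a$ and $\vec z\rest a$ belong to $M_\xi$. Hence $r\in M_\xi$ and
$r\in U_{z_\xi}$. The inner model contains $\vec z$ and is correct about $U$, so it sees that the sets
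$U_{z_\xi}$ cover its reals.
\end{proof}

\section{The ideals $K_n$ and a scale at $\aleph_\gw$}
\label{s:k}

Two theorems of Shelah are needed.

\begin{fact}
\label{scale}
{\rm\cite[Chapter II, Theorem 1.5]{sh:g}} There are an infinite set $B\subset\gw$ and a sequence
$\vec h=\langle h_\gamma:\gamma\in\aleph_{\gw+1}\rangle$ which is increasing and cofinal in
$\prod_{m\in B}\gw_m$ under the ordering $<^*$ of eventual domination.
\end{fact}

\begin{fact}
\label{guessing}
{\rm\cite[Chapter III, Section 2]{sh:g}} There is a sequence $\vec D=\langle D_\eta:\eta\in\gw_4\rangle$ of
subsets of $\gw_4$ of ordertype $\gw_2$ such that every club in $\gw_4$ includes one of the sets $D_\eta$.
\end{fact}

Fix these objects, removing finitely many elements from $B$ so that $\min B>4$.

A scale controls functions only from some coordinate on. In \cite{sz} the relevant coordinates are found
by club guessing on the index set of the scale, which is why that index set is taken to be $\gw_2$. We
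will instead guess the characteristic functions of a chain of submodels exactly, at all coordinates at
once.

\begin{definition}
Let $\vec g=\langle g_\xi:\xi\in\gw_2\rangle$ be a sequence of elements of $\prod_{m\in B}\gw_m$. A
\emph{tower for} $\vec g$ is a $\subset$-increasing sequence $\langle N_\xi:\xi\in\gw_2\rangle$ of
submodels such that $\gw_2\subset N_0$ and for all $\xi\in\gw_2$,
\begin{enumerate}
\item $\vec g\rest\xi\in N_\xi$;
\item $g_\xi(m)=\sup(N_\xi\cap\gw_m)$ for every $m\in B$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{towers}
There is a family $\cG$ of size at most $\aleph_{\gw+1}$ such that for every $p\in H(\theta)$, some
sequence $\vec g\in\cG$ has a tower with $p\in N_0$.
\end{lemma}

\begin{proof}
For each ordinal $\gd\in\aleph_{\gw+1}$ of cofinality $\gw_4$ fix an increasing continuous cofinal map
$e_\gd:\gw_4\to\gd$, and define $h^*_\gd\in\prod_{m\in B}\gw_m$ by
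\[
h^*_\gd(m)=\min\Big\{\sup_{\gamma\in C}h_\gamma(m):C\subset\gd\text{ is a club of ordertype }\gw_4\Big\}.
\]
By intersecting countably many clubs we see that a single club attains the minimum for all $m\in B$.
Let $\cH$ consist of those functions in $\prod_{m\in B}\gw_m$ which take only values of cofinality
$\gw_4$ and differ from some $h^*_\gd$ at only finitely many places. For $\eta\in\gw_4$ and $\xi\in\gw_2$
let $d_\eta(\xi)$ be the element with index $\xi+1$ in the increasing enumeration of $D_\eta$. Each pair
$\chi\in\cH$, $\eta\in\gw_4$ determines a sequence $\vec g$ by the formula
\[
g_\xi(m)=e_{\chi(m)}(d_\eta(\xi)).
\]
Let $\cG$ be the family of all these sequences. Its size is at most $\aleph_{\gw+1}$.

Given $p$, build an increasing continuous chain $\langle Q_i:i\leq\gw_4\rangle$ of submodels of size
$\aleph_4$ such that $\gw_4\cup\{p,B,\vec h,\vec D\}\subset Q_0$ and
$\langle Q_j:j\leq i\rangle\in Q_{i+1}$ for every $i\in\gw_4$. Put
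\[
\chi_i(m)=\sup(Q_i\cap\gw_m)\quad(m\in B),\qquad\gd_i=\sup(Q_i\cap\aleph_{\gw+1}).
\]
For $i\in\gw_4$ we have $\chi_i,\gd_i\in Q_{i+1}$. So the maps $i\mapsto\chi_i(m)$ and $i\mapsto\gd_i$ are
strictly increasing and continuous. Write $\chi=\chi_{\gw_4}$ and $\gd=\gd_{\gw_4}$. The ordinal $\gd$
and all values of $\chi$ have cofinality $\gw_4$.

We check that $\chi\in\cH$, by an argument of Shelah which is standard in pcf theory (see \cite{am}).
The club $\{\gd_i:i\in\gw_4\}$ is a subset of $Q_{\gw_4}$, so $h^*_\gd(m)\leq\chi(m)$ for all $m\in B$.
Suppose that the inequality is strict on an infinite set $B'$. Then there is $i\in\gw_4$ such that
$h^*_\gd(m)<\chi_i(m)$ for all $m\in B'$. By the elementarity of $Q_{i+1}$ there is $\gamma\in\gd$ with
$\chi_i<^*h_\gamma$. Increasing $\gamma$, we may take it from a club which attains all the minima in the
definition of $h^*_\gd$. But then $h_\gamma(m)\leq h^*_\gd(m)<\chi_i(m)$ for all $m\in B'$, a contradiction.

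For each $m\in B$, the maps $i\mapsto\chi_i(m)$ and $e_{\chi(m)}$ are increasing, continuous and cofinal
in the same ordinal, so they agree on a club in $\gw_4$. Choose $\eta$ so that $D_\eta$ is included in
all these clubs. The sequence $\vec g\in\cG$ determined by $\chi$ and $\eta$ then satisfies
$g_\xi=\chi_{d_\eta(\xi)}$ for all $\xi\in\gw_2$.

Put $N_\xi=Q_{d_\eta(\xi)}$. Only item (1) in the definition of a tower remains to be verified. The
ordinal $i=\sup_{\zeta\in\xi}d_\eta(\zeta)$ is smaller than $d_\eta(\xi)$. The sequence $\vec g\rest\xi$ is
definable from $\langle Q_j:j\leq i\rangle$, $B$, $\vec D$, $\eta$ and $\xi$, and all these parameters
belong to $Q_{i+1}\subset N_\xi$.
\end{proof}

A tower produces points which avoid graphs in every dimension. The device of letting the indices of the
functions and their arguments run in opposite directions is taken from \cite{sz}.

\begin{lemma}
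\label{free}
Let $\vec s=\langle s_\gb:\gb\in\aleph_\gw\rangle$ be a sequence of distinct reals, and let
$\langle N_\xi:\xi\in\gw_2\rangle$ be a tower for $\vec g$ with $\vec s\in N_0$. Let $\xi\in\gw_2$, let
$m_0<\dots<m_{n-1}$ be elements of $B$, and put $\gb_k=g_{\xi+(n-k)}(m_k)$ for $k\in n$. Then for
every $k\in n$, the point $\langle s_{\gb_j}:j\in n\rangle$ is not on the graph of any function
$f:(2^\gw)^{n\setminus\{k\}}\to 2^\gw$ which belongs to $N_\xi$.
\end{lemma}

\begin{proof}
Fix $k$ and $f$, and write $N=N_{\xi+(n-k)}$ and $m=m_k$. For $j>k$ we have $\gb_j\in N$ by item (1),
and for $j<k$ we have $\gb_j\in\gw_{m-1}$. Let $Y$ be the set of all $\gb\in\gw_m$ such that
\[
s_\gb=f(s_{\ga_0},\dots,s_{\ga_{k-1}},s_{\gb_{k+1}},\dots,s_{\gb_{n-1}})
\]
for some $\ga_0,\dots,\ga_{k-1}\in\gw_{m-1}$. This set belongs to $N$ and has size less than $\aleph_m$.
Therefore $\sup Y<\sup(N\cap\gw_m)=\gb_k$. So $\gb_k\notin Y$, and the point is not on the graph of $f$.
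\end{proof}

We turn to the example for Theorem~\ref{t2}, which rests on two classical results.

\begin{fact}
\label{kuratowski}
{\rm(Kuratowski \cite{kur}; see also \cite{ag})} If $n\geq 2$ and $|R|\leq\aleph_{n-1}$, then $R^n$ is
covered by the graphs of countably many functions $R^{n\setminus\{k\}}\to R$, $k\in n$.
\end{fact}

For a sequence $u=\langle u_j:j\in\gw\rangle$ of subsets of $2^{<\gw}$, define $f_u:2^\gw\to 2^\gw$ by
letting $f_u(x)(j)=1$ just when infinitely many initial segments of $x$ belong to $u_j$. The map
$\langle u,x\rangle\mapsto f_u(x)$ is Borel.

\begin{fact}
\label{coding}
{\rm(Almost disjoint coding \cite{ms}; see \cite[Section 3]{sz})} Every partial function from $2^\gw$ to
$2^\gw$ of size less than $\fp$ is a restriction of some $f_u$.
\end{fact}

Identify the space $\prod_{n\geq 2}(2^\gw)^n$, as well as the spaces $(2^\gw)^{n\setminus\{k\}}$ for $n\geq2$,
with $2^\gw$. Let $I^*$ be the $\sigma$-ideal generated by the sets
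\[
\{y:y(n)\text{ is on the graph of }f_u:(2^\gw)^{n\setminus\{k\}}\to 2^\gw\},
\]
as $n\geq 2$, $k\in n$ and $u$ vary. These sets are the sections of one Borel set.

\begin{lemma}
\label{example}
$\cov(I^*)\geq\min_n\fk_n$. If $\fp>\aleph_\gw$, then $\non(I^*)\geq\aleph_{\gw+1}$.
\end{lemma}

\begin{proof}
Every set in $I^*$ is contained in one of the form $\{y:\exists n\ y(n)\in X_n\}$ with $X_n\in K_n$.
Given fewer than $\min_n\fk_n$ such sets, a point avoiding all of them can be chosen coordinate by
coordinate.

Assume that $\fp>\aleph_\gw$, and let $Y$ be a set of size at most $\aleph_{n-1}$, where $n\geq 2$. Apply
Fact~\ref{kuratowski} to the set $R$ of all coordinates of the points $y(n)$, $y\in Y$, and extend the
resulting functions using Fact~\ref{coding}. This shows that $Y\in I^*$. As $I^*$ is a $\sigma$-ideal, it
contains all sets of size $\aleph_\gw$ as well.
\end{proof}

\section{The ideal $J_\gw$ and unpredictable trees}
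\label{s:j}

The goal of this section is to find, assuming $\fp>\aleph_4$, a set of $\aleph_4$ reals which is not
covered by $\aleph_1$ sets in $J_\gw$. We first solve an analogous problem for a tree, and then copy the
tree into the reals. The starting point is a consequence of Shelah's theorem on partial squares
\cite[Section 4]{sh:351}. The short argument is included for the convenience of the reader.

\begin{fact}
\label{square}
{\rm(Shelah)} There are clubs $C_\gd\subset\gd$ of size $\aleph_2$, for $\gd\in\gw_4$ of cofinality $\gw_2$,
such that for every $\gamma\in\gw_4$ there are at most $\aleph_3$ sets of the form $C_\gd\cap\gamma$.
\end{fact}

\begin{proof}
Fix surjections $\pi_\gamma:\gw_3\to\gamma$ for $0<\gamma<\gw_4$. Given $\gd$, let $R_\gd$ be the union of an
increasing $\in$-chain of length $\gw_1$ of submodels of size $\aleph_2$, each containing $\gd$, the
sequence $\vec\pi$ and all ordinals below $\gw_2$. Then $\nu_\gd=R_\gd\cap\gw_3$ is an ordinal below
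$\gw_3$, the set $X_\gd=R_\gd\cap\gd$ is cofinal in $\gd$, and $X_\gd\cap\gamma=\pi_\gamma''\nu_\gd$ for all
nonzero $\gamma\in X_\gd$. Moreover, $X_\gd$ contains each of its limit points $\gamma<\gd$ of countable
cofinality, since $\gamma=\sup(R\cap\min(X_\gd\setminus\gamma))$ for some model $R$ on the chain.

Suppose that $\nu_\gd=\nu_{\gd'}$ and that $\gamma<\gd,\gd'$ is a limit point of both $X_\gd$ and $X_{\gd'}$.
According to the cofinality of $\gamma$, the set $X_\gd\cap X_{\gd'}$ either contains $\gamma$ or is cofinal in
$\gamma$. In both cases $X_\gd\cap\gamma=X_{\gd'}\cap\gamma$. Now let $C_\gd$ be the closure of $X_\gd$ in $\gd$.
For any $\gamma<\gd$, the set $C_\gd\cap\gamma$ is determined by $\nu_\gd$, the largest limit point
$\leq\gamma$ of $X_\gd$ if there is one, and a finite subset of $\gamma$. The count follows.
\end{proof}

\begin{definition}
Let $\cB$ be a family of transfinite sequences of natural numbers, and let $T(\cB)$ be the set of their
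proper initial segments. The family is \emph{unpredictable} if for every function $f:T(\cB)\to\gw$ there
is $b\in\cB$ such that $b(\xi)=f(b\rest\xi)$ for at least $\aleph_2$ many $\xi\in\lh(b)$.
\end{definition}

In other words, it is impossible to name even one value which the next entry will not take, and be wrong
only $\aleph_1$ many times along each sequence. The proof below uses two ideas of Shelah: a failed guess
is improved repeatedly, as in his proofs of club guessing \cite{sh:g}, and a point of a ladder is colored
by information about the next point, in the spirit of his results on the failure of uniformization
\cite[Appendix]{sh:f}.

\begin{lemma}
\label{unpredictable}
If $\fc\geq\aleph_4$, then there is an unpredictable family of at most $\aleph_4$ sequences, each of
length less than $\gw_3$.
\end{lemma}

\begin{proof}
Suppose not. Fix distinct reals $r_\gb$ for $\gb\in\gw_4$, and clubs $C_\gd$ as in Fact~\ref{square}. Let
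$\langle C_\gd(\xi):\xi\in\otp(C_\gd)\rangle$ be the increasing enumeration of $C_\gd$. Put
$c_{\gd\xi}=\{C_\gd(\zeta):\zeta\leq\xi\}$, and let $\cC$ be the family of all these sets. For every
$c\in\cC$ we construct a decreasing sequence $\langle P_\nu(c):\nu\in\gw_1\rangle$ of closed sets of
reals. Start with $P_0(c)=2^\gw$ and take intersections at limit stages.

Assume that the sets $P_\nu(c)$ are known for all $c\in\cC$. If $P_\nu(c)$ is infinite, choose pairwise
disjoint open sets $O_i(c)$, $i\in\gw$, each of which meets $P_\nu(c)$. If $P_\nu(c)$ is finite, let all
$O_i(c)$ be empty. Define a sequence $b_\gd$ of length $\otp(C_\gd)$ by
\[
b_\gd(\xi)=i\quad\text{if}\quad r_{C_\gd(\xi+1)}\in O_i(c_{\gd\xi}),
\]
with $b_\gd(\xi)=0$ if there is no such $i$. The restriction $b_\gd\rest\xi$ depends only on the set
$c=c_{\gd\xi}$, so we may denote it by $t(c)$. The family of all $b_\gd$ is not unpredictable. Let $f$ be a
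function witnessing this, and put
\[
P_{\nu+1}(c)=P_\nu(c)\setminus O_{f(t(c))}(c).
\]
If the real $r_{C_\gd(\xi+1)}$ is removed from $P_\nu(c_{\gd\xi})$ at this step, then
$b_\gd(\xi)=f(b_\gd\rest\xi)$. For a given $\gd$ this happens for at most $\aleph_1$ many $\xi$.

Let $P(c)=\bigcap_{\nu\in\gw_1}P_\nu(c)$. These sets have two properties.
\begin{enumerate}
\item $P(c)$ is finite. Otherwise the sets $P_\nu(c)$ would form a strictly decreasing $\gw_1$-sequence
of closed subsets of $2^\gw$.
\item For every $\gd$ and all sufficiently large $\xi\in\otp(C_\gd)$, we have
$r_{C_\gd(\xi+1)}\in P(c_{\gd\xi})$. Indeed, there are at most $\aleph_1$ exceptions, while
$\cf(\gd)=\gw_2$.
\end{enumerate}

Let $E$ be the set of those $\varepsilon\in\gw_4$ such that $\{\gb:r_\gb\in P(c)\}\subset\varepsilon$
whenever $c\in\cC$ and $\max c<\varepsilon$. By (1) and Fact~\ref{square}, $E$ is a club. Let $\gd$ be the
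element of $E$ for which $E\cap\gd$ has ordertype $\gw_3\cdot\gw_2$. Then $\cf(\gd)=\gw_2$, and every
nonempty final segment of $E\cap\gd$ has size $\aleph_3$. So $(E\cap\gd)\setminus C_\gd$ is cofinal in
$\gd$. Since $C_\gd$ is closed, there are arbitrarily large $\xi\in\otp(C_\gd)$ such that
\[
C_\gd(\xi)<\varepsilon<C_\gd(\xi+1)\quad\text{for some }\varepsilon\in E.
\]
For such $\xi$ the definition of $E$ gives $r_{C_\gd(\xi+1)}\notin P(c_{\gd\xi})$, contradicting (2).
\end{proof}

We would like to attach reals to the nodes of $T(\cB)$ so that a pair $t\subsetneq t'$ receives the color
$t'(\lh(t))$. For finitely many nodes this can be done.

\begin{lemma}
\label{finite}
Let $w$ be a finite set of transfinite sequences of natural numbers, and let $h\in\gw$. There is an
injection $\tau:w\to 2^\gw$, all of whose values start with $h$ zeros, such that
$c_\gw(\tau(t),\tau(t'))=t'(\lh(t))$ whenever $t\subsetneq t'$ are in $w$.
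\end{lemma}

\begin{proof}
Use induction on $|w|$, for all $h$ at once. The case $|w|\leq 1$ is trivial. Otherwise let $t$ be a
$\subset$-minimal element of $w$. If $t$ has a proper extension in $w$, choose $i$ so that the set
$w_1=\{t'\in w:t^\smallfrown i\subset t'\}$ is nonempty. If it has none, let $w_1=\{t\}$ and $i=0$. In both
cases $w_0=w\setminus w_1$ is nonempty. In the second case no element of $w_0$ is comparable with an
element of $w_1$. In the first case $t$ is the only such element, and all the pairs in question require
the color $i$.

Pick $m\in a_i$ with $m\geq h$. Apply the induction hypothesis to $w_0$ and to $w_1$ with $m+1$ in place
of $h$, and then change the $m$-th digit to $1$ in all reals attached to the elements of $w_1$.
\end{proof}

For the whole tree we can do the same after cutting each branch into countably many pieces.

\begin{lemma}
\label{copy}
Let $\cB$ be a family of transfinite sequences of natural numbers, let $T=T(\cB)$, and assume that
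$|\cB\cup T|<\fp$. There are reals $x_t$ for $t\in T$, and functions $\ell_b:\lh(b)\to\gw$ for $b\in\cB$,
such that the reals $x_t$ are pairwise distinct and
\[
c_\gw(x_{b\rest\xi},x_{b\rest\zeta})=b(\xi)\quad\text{whenever }\xi\neq\zeta\text{ and }
\ell_b(\xi)=\ell_b(\zeta).
\]
\end{lemma}

\begin{proof}
Let $Q$ be the poset of all triples $q=\langle h,\sigma,\ell\rangle$ such that
\begin{enumerate}
\item $h\in\gw$, and $\sigma$ is a finite partial injection from $T$ to $2^h$;
\item $\ell$ is a finite function whose arguments are pairs $\langle b,t\rangle$ with $b\in\cB$,
$t\in\dom(\sigma)$ and $t\subsetneq b$, and whose values satisfy $\ell(b,t)\in a_{b(\lh(t))}$;
\item if $t\neq t'$ and $\ell(b,t)=\ell(b,t')\in a_i$, then $\Delta(\sigma(t),\sigma(t'))\in a_i$.
\end{enumerate}
A condition $\langle h',\sigma',\ell'\rangle$ extends $q$ if $h'\geq h$, $\ell'\supset\ell$, and
$\sigma'(t)\supset\sigma(t)$ for every $t\in\dom(\sigma)$.

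We show that $Q$ is $\sigma$-centered. Choose distinct reals $r_v$ for $v\in\cB\cup T$. For a condition
$q$, let $j$ be least such that the \emph{labels} $r_v\rest j$ of the finitely many sequences $v$ mentioned
in $q$ are distinct. The \emph{type} of $q$ consists of $j$ and of the triple obtained from $q$ by
replacing each $v$ with its label. There are countably many types.

Take finitely many conditions $\langle h,\sigma_e,\ell_e\rangle$ of the same type. The unions
$\sigma=\bigcup_e\sigma_e$ and $\ell=\bigcup_e\ell_e$ are functions, because their values are determined by the
type and the labels of the arguments. The function $\sigma$ need not be injective. Apply
Lemma~\ref{finite} to $w=\dom(\sigma)$ and $h$. Choose $h'\geq h$ so that the sequences $\tau(t)\rest h'$ are
distinct, and put
\[
\sigma'(t)=\sigma(t)\cup\big(\tau(t)\rest[h,h')\big).
\]
The triple $\langle h',\sigma',\ell\rangle$ satisfies (1) and (2). To verify (3), let $t\subsetneq t'$ and
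$\ell(b,t)=\ell(b,t')\in a_i$. If $\sigma(t)\neq\sigma(t')$, then any one of the given conditions contains
$\bar b,\bar t,\bar t'$ with the same labels as $b,t,t'$, and with the same values of $\sigma$ and $\ell$.
Item (3) for that condition gives $\Delta(\sigma(t),\sigma(t'))\in a_i$, as required. If $\sigma(t)=\sigma(t')$,
then $\Delta(\sigma'(t),\sigma'(t'))=\Delta(\tau(t),\tau(t'))$. This number lies in $a_i$ because
$t'(\lh(t))=b(\lh(t))=i$. So we have found a common extension.

Any condition can be extended by appending zeros to all values of $\sigma$. This makes $h$ as large as
desired, and creates room to add any node of $T$ to $\dom(\sigma)$. A pair $\langle b,t\rangle$ with
$t\in\dom(\sigma)$ and $t\subsetneq b$ can be added to $\dom(\ell)$ by giving it an unused value from
$a_{b(\lh(t))}$. These are fewer than $\fp$ dense requirements, so some filter meets all of them. Let
$x_t$ be the union of the sequences $\sigma(t)$ occurring in the filter, and let $\ell_b(\xi)$ be the value
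which the filter assigns to $\langle b,b\rest\xi\rangle$.
\end{proof}

\begin{corollary}
\label{positive}
If $\fp>\aleph_4$, then some set of at most $\aleph_4$ reals is not covered by $\aleph_1$ many sets in
$J_\gw$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{copy} to the family $\cB$ from Lemma~\ref{unpredictable}; note that
$|T(\cB)|\leq\aleph_4$. Suppose that the reals $x_t$ are covered by sets $X_\nu$, $\nu\in\gw_1$, where
$X_\nu$ omits the color $i_\nu$. Choose $\nu(t)$ with $x_t\in X_{\nu(t)}$, and put $f(t)=i_{\nu(t)}$. There
is $b\in\cB$ such that $b(\xi)=f(b\rest\xi)$ for $\aleph_2$ many $\xi$. Among these ordinals there are two,
$\xi\neq\zeta$, such that $\ell_b(\xi)=\ell_b(\zeta)$ and $\nu(b\rest\xi)=\nu(b\rest\zeta)$. Call the latter
value $\nu$. Then $x_{b\rest\xi}$ and $x_{b\rest\zeta}$ form a pair in $X_\nu$ of color $b(\xi)=i_\nu$, a
contradiction.
\end{proof}

\section{The duality theorems}
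\label{s:dual}

All arguments in this section take place in ZFC. If an inequality is a theorem of ZFC, then ZFC proves
that it holds in every model of the form $L[\vec x,\vec z,F]$. It is therefore enough to assume that the
desired bound fails and to find such a model in which the assumed inequality is false. The ideals $K_n$
and $J_\gw$ consist of meager sets, so the hypothesis of each theorem implies that $2^\gw\notin I$ and
$\non(I)\leq\fc$.

\begin{proof}[Proof of Theorem~\ref{t2}]
Assume that $\non(I)>\aleph_{\gw+1}$. Fix a sequence $\vec s=\langle s_\gb:\gb\in\aleph_\gw\rangle$ of distinct
reals, and the family $\cG$ from Lemma~\ref{towers}. Let $\langle m_j:j\in\gw\rangle$ enumerate $B$ in
increasing order. With each $\vec g\in\cG$ associate the sequence
$\vec x=\langle x_\xi:\xi\in\gw_2\rangle$ given by
\[
(x_\xi)_j=s_{g_\xi(m_j)}.
\]
Let $\cX$ be the family of these sequences. Apply Lemma~\ref{smallcov} to $\cX$, with $k=2$ and
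$\mu=\aleph_{\gw+1}$, to get a sequence $\vec z$.

Now use Lemma~\ref{towers} with $p=\langle\vec s,\vec z,F,S_2\rangle$. We obtain $\vec g\in\cG$ and a tower
$\langle N_\xi:\xi\in\gw_2\rangle$ for $\vec g$ with $p\in N_0$. Let $\vec x\in\cX$ be associated with $\vec g$,
and let $W=L[\vec x,\vec z,F]$. By the choice of $\vec z$,
\[
W\models\cov(I)\leq\gw_1^V.
\]

Every real $r\in W$ belongs to some $N_\xi$. To see this, take $a\in S_2$ from Lemma~\ref{condensation}
and $\xi\in\gw_2$ with $a\subset\xi$. Since $\gw_2\cup\{S_2\}\subset N_0$, we have $a\in N_0$ and so
$\vec z\rest a\in N_0$. The sequence $\vec x\rest a$ is definable from $\vec s$, $a$ and $\vec g\rest\xi$, so
it belongs to $N_\xi$. Hence $r\in N_\xi$.

Let $n>0$, and consider in $W$ any family of at most $\gw_1^V$ many Borel functions from the spaces
$(2^\gw)^{n\setminus\{k\}}$, $k\in n$, to $2^\gw$. Code each function $f$ by a real, namely by a sequence of
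Borel codes for the sets $\{y:f(y)(j)=1\}$, $j\in\gw$. By the previous paragraph, all these reals belong
to a single model $N_\xi$, and then so do the functions which they code in $V$. Lemma~\ref{free} gives a
point of $(2^\gw)^n$ which lies on none of their graphs. Each coordinate of this point has the form
$(x_\zeta)_j$, so the point belongs to $W$. By Borel absoluteness it avoids the graphs in $W$ too. Thus
\[
W\models\cov(I)\leq\gw_1^V<\min_n\fk_n,
\]
contrary to the hypothesis.

For the second part of the theorem, take the ideal $I^*$. By Lemma~\ref{example} it satisfies the
hypothesis, so $\non(I^*)\leq\aleph_{\gw+1}$. By the same lemma, equality holds when $\fp>\aleph_\gw$, for
instance under Martin's Axiom with $\fc>\aleph_\gw$.
\end{proof}

Theorem~\ref{t1} follows from Theorem~\ref{t2}, as $\fk_n\leq\hm_n$ for every $n$.

\begin{proof}[Proof of Theorem~\ref{t3}]
Assume that both $\fp$ and $\non(I)$ exceed $\aleph_4$. Let $\vec x$ be an $\gw_4$-sequence enumerating the
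set from Corollary~\ref{positive}. Apply Lemma~\ref{smallcov} with $k=4$, $\mu=\aleph_4$ and
$\cX=\{\vec x\}$, and let $W=L[\vec x,\vec z,F]$ for the resulting $\vec z$. A set which omits a color in $W$
omits it in $V$ as well. So a covering of the reals of $W$ by $\gw_1^V$ many sets from $J_\gw^W$ would
cover the range of $\vec x$ by $\aleph_1$ many sets from $J_\gw$, which is impossible. Hence
\[
W\models\cov(I)\leq\gw_1^V<\hm_\gw,
\]
contrary to the hypothesis. Finally, Martin's Axiom gives $\non(I)\leq\fc=\fp$, so under it the minimum
in the statement equals $\non(I)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ag} U. Abraham and S. Geschke, Covering $\mathbb{R}^{n+1}$ by graphs of $n$-ary functions and long
linear orderings of Turing degrees, \emph{Proc. Amer. Math. Soc.} 132 (2004), 3367--3377.

\bibitem{am} U. Abraham and M. Magidor, Cardinal arithmetic, in \emph{Handbook of Set Theory}, Springer, 2010.

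\bibitem{bt} J. E. Baumgartner and A. D. Taylor, Saturation properties of ideals in generic extensions I,
\emph{Trans. Amer. Math. Soc.} 270 (1982), 557--574.

\bibitem{bell} M. G. Bell, On the combinatorial principle $P(\mathfrak{c})$, \emph{Fund. Math.} 114 (1981),
149--157.

\bibitem{ggk} S. Geschke, M. Goldstern and M. Kojman, Continuous Ramsey theory on Polish spaces and covering
the plane by functions, arXiv:math/0205331.

\bibitem{gkks} S. Geschke, M. Kojman, W. Kubi\'s and R. Schipperus, Convex decompositions in the plane and
continuous pair colorings of the irrationals, \emph{Israel J. Math.} 131 (2002), 285--317.

\bibitem{jech} T. Jech, \emph{Set Theory}, third edition, Springer, 2003.

\bibitem{kur} K. Kuratowski, Sur une caract\'erisation des alephs, \emph{Fund. Math.} 38 (1951), 14--17.

\bibitem{ms} D. A. Martin and R. M. Solovay, Internal Cohen extensions, \emph{Ann. Math. Logic} 2 (1970),
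143--178.

\bibitem{sh:351} S. Shelah, Reflecting stationary sets and successors of singular cardinals,
\emph{Arch. Math. Logic} 31 (1991), 25--53.

\bibitem{sh:g} S. Shelah, \emph{Cardinal Arithmetic}, Oxford University Press, 1994.

\bibitem{sh:f} S. Shelah, \emph{Proper and Improper Forcing}, second edition, Springer, 1998.

\bibitem{sz} S. Shelah and J. Zapletal, Duality and the pcf theory, arXiv:math/0212041.

\bibitem{z:chipped} J. Zapletal, Duality chipped, arXiv:math/0106201.

\end{thebibliography}

\end{document}
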